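\documentclass[11pt]{amsart}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\newcommand{\Soc}{\mathrm{Soc}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\PSp}{\mathrm{PSp}}
\newcommand{\PGSp}{\mathrm{PGSp}}
\newcommand{\PGammaSp}{\mathrm{P\Gamma Sp}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\PSU}{\mathrm{PSU}}
\newcommand{\POmega}{\mathrm{P\Omega}}
\newcommand{\PGO}{\mathrm{PGO}}
\newcommand{\Or}{\mathrm{O}}
\newcommand{\Sz}{\mathrm{Sz}}
\newcommand{\Alt}{\mathrm{A}}
\newcommand{\Sy}{\mathrm{S}}
\newcommand{\Cy}{\mathrm{C}}
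\newcommand{\D}{\mathrm{D}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}
\title[Vertex-primitive digraphs of symplectic groups]{A short proof that vertex-primitive digraphs of symplectic groups are at most $2$-arc-transitive}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Giudici and Xia conjectured that, apart from directed cycles, no finite vertex-primitive digraph is $3$-arc-transitive. Chen, Giudici and Praeger proved this for almost simple symplectic groups, by a long study of group factorisations supported by computer calculations. We give a short proof of their theorem which needs no computation. The main point is that the cube of the valency of a $3$-arc-transitive digraph divides the order of a vertex stabiliser. For most maximal subgroups this alone forces an arc stabiliser to contain a large normal subgroup of the vertex stabiliser.
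\end{abstract}
\maketitle

\section{Introduction}

Praeger \cite{Praeger} showed in 1989 that finite $s$-arc-transitive digraphs exist for every $s$ and every valency. Vertex-primitive examples are much harder to find. The first with $s=2$, other than directed cycles, were constructed by Giudici, Li and Xia \cite{infinite} in 2017. Giudici and Xia \cite{quasi} reduced the problem of bounding $s$ to almost simple groups, and the conjectured bound is $s\le2$. This has since been studied for linear groups \cite{linear}, alternating groups \cite{alt2,alt1} and exceptional groups of Lie type \cite{ree,ex2,ex1}. The symplectic case is the following theorem of Chen, Giudici and Praeger \cite{CGP}, and our purpose is to give a simpler proof of it.

\begin{theorem}\label{main}
If a digraph $\Gamma$ is $G$-vertex-primitive and $(G,s)$-arc-transitive, where $\Soc(G)=\PSp_{2n}(q)'$ and $n\ge2$, then $s\le2$.
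\end{theorem}

\noindent\textit{Strategy of the proof:}\quad
Suppose that $s\ge3$. Let $d$ be the valency, let $u\to v\to w$ be a $2$-arc, and let $g\in G$ map $(u,v)$ to $(v,w)$. We use two elementary facts.
\begin{enumerate}
\item The integer $d^3$ divides $|G_v|$, and $d=|G_v:G_{uv}|$.
\item If $1\ne X\trianglelefteq G_{uv}$, then $X^g$ is not conjugate to $X$ in $G_v$.
\end{enumerate}
The index of a proper subgroup of a simple classical group $T$ usually contains at least half of the power of some prime dividing $|T|$, while (1) allows only about a third. Thus (1) tends to put a large normal subgroup of $G_v$ inside $G_{uv}$, and this contradicts (2).

\medskip
Both facts are known and appear in \cite{CGP}; see also \cite{linear,alt1,ex1}. What changes is the way they are used. The proof in \cite{CGP} first analyses the factorisation $G_v=G_{uv}G_{vw}$, and keeps (1) for the cases which survive. This requires a theory of homogeneous factorisations of wreath products, the lists of factorisations of the symplectic and orthogonal groups, earlier results on small groups, and several {\sc Magma} computations. We apply (1) at the outset, through one statement about indices (Lemma~\ref{index}), and none of that material is then needed. We also give new direct arguments for stabilisers of non-degenerate subspaces, for $\Sp_2(3)\wr\Sy_n$ and for tensor products. The longer analysis in \cite{CGP} gives additional information about the case $s=2$, which we do not try to recover.

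We quote three substantial results, each of which is also used in \cite{CGP}. They are Aschbacher's description of the maximal subgroups (Proposition~\ref{asch}), the list of Liebeck, Praeger and Saxl of subgroups involving every prime divisor of a simple group (Proposition~\ref{LPS}), and a result of Giudici, Li and Xia on almost simple vertex stabilisers (Proposition~\ref{GLX}). The last of these is needed only for the classes $\mathcal C_5$, $\mathcal C_8$ and $\mathcal C_9$. Through these results the proof depends on the classification of finite simple groups. No result of \cite{CGP} is assumed.

Section~\ref{s:prelim} contains the general facts about digraphs and Section~\ref{s:index} the statement about indices. The classes of maximal subgroups are treated in Section~\ref{s:main}, and the proof is completed in Section~\ref{s:proof}.

\medskip
Our terminology is as follows. A \emph{digraph} $\Gamma$ is a finite set of vertices with a non-empty, irreflexive, antisymmetric relation $\to$. An \emph{$s$-arc} is a sequence $v_0\to v_1\to\dots\to v_s$. For $G\le\Aut(\Gamma)$, the digraph is \emph{$(G,s)$-arc-transitive} if $G$ is transitive on $s$-arcs, and \emph{$G$-vertex-primitive} if $G$ is primitive on vertices. In the latter case $\Gamma$ is connected, $G_v$ is a core-free maximal subgroup of $G$, and all vertices have the same number of in-neighbours and of out-neighbours, called the \emph{valency}.

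\section{Preliminaries}\label{s:prelim}

\subsection{Notation}
Throughout, $q=p^f$ with $p$ prime. For a prime $r$ and a positive integer $t$, we write $t_r$ for the $r$-part of $t$. For a group $X$, we write $\Pi(X)$ for the set of primes dividing $|X|$ and $X^{(\infty)}$ for the last term of the derived series. The groups $\GL^\epsilon_m(q)$ and $\PSL^\epsilon_m(q)$ are linear if $\epsilon=1$ and unitary if $\epsilon=-1$. We often use the fact that, if $Y\le X$ and $N\trianglelefteq X$, then both $|N:N\cap Y|$ and $|X:YN|$ divide $|X:Y|$.

\subsection{Number theoretic results}

\begin{lemma}\label{numbers}
Let $r$ be a prime and let $i,k\ge1$.
\begin{enumerate}
\item[(i)] $(k!)_r<r^{k/(r-1)}$.
\item[(ii)] If $r$ is odd and divides $t=q^i\pm1$, then $t_r>f_r$. If $q$ is odd, then $(q^2-1)_2\ge8f_2$.
\item[(iii)] If $e\ge2$ and $e\ne6$, then $2$ has order $e$ modulo some prime, and this prime exceeds $e$.
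\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) follows from Legendre's formula, and (iii) is a case of Zsigmondy's theorem \cite{Zs}. For (ii), note that $y\equiv1\pmod{r^j}$ implies $y^r\equiv1\pmod{r^{j+1}}$ when $j\ge1$. Put $y=p^{2if/f_r}$. By Fermat's theorem $y\equiv y^{f_r}=q^{2i}\equiv1\pmod r$, so $t_r=(q^{2i}-1)_r\ge rf_r$. For the second assertion start instead from $p^{2f/f_2}\equiv1\pmod8$.
\end{proof}

\subsection{Graph theoretic results}

\begin{hypothesis}\label{hyp}
The digraph $\Gamma$ has valency $d$ and is $G$-vertex-primitive and $(G,3)$-arc-transitive, where $G$ is almost simple with socle $L$. We fix a $2$-arc $u\to v\to w$ and an element $g\in G$ with $(u,v)^g=(v,w)$, and we put
\[
H=G_v,\qquad A=G_{uv},\qquad B=G_{vw}=A^g.
\]
\end{hypothesis}

Reversing all arcs preserves this hypothesis and interchanges $A$ and $B$. The next two lemmas collect known facts from \cite{CGP,linear,quasi}, and we include their short proofs.

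\begin{lemma}\label{basic}
Suppose that Hypothesis~\ref{hyp} holds. Then:
\begin{enumerate}
\item[(i)] $H=AB$, $|H:A|=|H:B|=|A:A\cap B|=d$, and $d^3$ divides $|H|$;
\item[(ii)] $\Gamma$ is $(L,2)$-arc-transitive;
\item[(iii)] $d\ge3$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The group $H$ is transitive on the $d$ in-neighbours of $v$ and on the $d^3$ $3$-arcs starting at $v$, and $A$ is transitive on the $d$ out-neighbours of $v$.

(ii) A finite group is never the product of two conjugate proper subgroups. As $H=AB$ maps onto $G/L$, so does $B$. If $w\to z$, then $3$-arc-transitivity gives $B=G_{uvw}G_{vwz}$, and the factors are again conjugate in $G$. Hence $G=LG_{uvw}$.

(iii) If $d\le2$, then $A$ is normal in $\langle G_u,G_v\rangle=G$. So $A=1$ and $|H|=d$. By (i) this gives $H=1$, which is not maximal in $G$.
\end{proof}

\begin{lemma}\label{fusion}
Suppose that Hypothesis~\ref{hyp} holds.
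\begin{enumerate}
\item[(i)] If $H$ acts on a set in which $A$ fixes $\alpha$ and $B$ fixes $\beta$, then $H$ is transitive on $\alpha^H\times\beta^H$. In particular, if $\beta\in\alpha^H$ then $H$ fixes $\alpha$.
\item[(ii)] If $1\ne X\trianglelefteq A$, then $X^g$ is not conjugate to $X$ in $H$. In particular $X^g\ne X$. If $H$ is insoluble, then $H^{(\infty)}\nleqslant A$.
\item[(iii)] If $H$ induces $\Sy_k$ on a set of size $k$, then $A$ or $B$ is transitive on this set.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Since $H=BA$, we have $\beta^H=\beta^A$.

(ii) The group $A$ normalises $X$, and $B$ normalises $X^g$. If these subgroups are conjugate in $H$, then (i) gives $X=X^g\trianglelefteq H$. So $X$ is normal in $\langle H,g\rangle=G$, although $H$ is core-free. If $H^{(\infty)}\le A$, then $(H^{(\infty)})^g$ is a perfect subgroup of $H$, and so equals $H^{(\infty)}$.

(iii) Otherwise $A$ and $B$ fix non-empty subsets $\Delta$ and $\Lambda$, respectively, of size at most $k/2$. Some $H$-image of $\Delta$ meets $\Lambda$ and some other does not, contrary to (i).
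\end{proof}

\begin{proposition}[{\cite[Corollary 3.4]{linear}}]\label{GLX}
Let $u\to v$ be an arc of a connected $(J,2)$-arc-transitive digraph, and suppose that $J_v$ is almost simple. Then the digraph is not $(J,3)$-arc-transitive. Moreover $J_{uv}$ is almost simple, and $(\Soc(J_v),\Soc(J_{uv}))$ is one of
\[
(\Alt_6,\Alt_5),\quad(\mathrm M_{12},\mathrm M_{11}),\quad(\Sp_4(2^e),\Sp_2(4^e))\text{ with }e\ge2,\quad(\POmega_8^+(t),\Omega_7(t)).
\]
\end{proposition}

\section{Indices of subgroups of classical groups}\label{s:index}

In this section $T$ is a non-abelian simple group of one of the forms
\[
\PSp_{2m}(q)';\qquad \PSL^\epsilon_m(q)\text{ or }\POmega^\epsilon_m(q)\text{ with $q$ odd};\qquad \Omega^-_{2m}(q)\text{ with }q=2.
\]
We need the following part of \cite[Corollary 5 and Table 10.7]{LPS}. The entries with $M$ maximal are also reproduced in \cite[Theorem 2.2]{BC}.

\begin{proposition}\label{LPS}
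If $M<T$ and $\Pi(M)=\Pi(T)$, then the pair $(T,M)$ is isomorphic to one in Table~\ref{t:LPS}. In rows $2$--$5$ the displayed normal subgroup is simple, is naturally embedded, and has index at most $2$ in $M$.
\end{proposition}

\begin{table}[ht]
\centering
\begin{tabular}{rllcc}
\hline
Row&$T$&$M$&$|T|_r$&$|M|_r$\\
\hline
1&$\Alt_6$&$\Alt_5$&$3^2$&$3$\\
2&$\PSp_4(q)$, $q\ge3$&$\PSp_2(q^2)\trianglelefteq M$\\
3&$\Sp_{2m}(q)$, $m$ and $q$ even&$\Omega^-_{2m}(q)\trianglelefteq M$\\
4&$\Omega_{4j+1}(q)$, $j\ge2$&$\Omega^-_{4j}(q)\trianglelefteq M$\\
5&$\POmega^+_{4j}(q)$, $j\ge2$&$\Omega_{4j-1}(q)\trianglelefteq M$\\
6&$\PSp_4(3)$&$M\le2^4{:}\Alt_5$, or $\Alt_6\nleqslant M\le\Sy_6$&$3^4$&$3$\\
7&$\PSp_4(7)$&$\Alt_7$&$7^4$&$7$\\
8&$\PSU_4(3)$&$\PSL_3(4)$, $\Alt_7$&$3^6$&$3^2$\\
9&$\PSU_3(3)$&$\PSL_2(7)$&$3^3$&$3$\\
10&$\PSU_3(5)$&$\Alt_7$&$5^3$&$5$\\
11&$\Sp_6(2)$&$M\le\Sy_8$&$3^4$&$\le3^2$\\
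\hline
\end{tabular}
\medskip
\caption{Proper subgroups $M$ with $\Pi(M)=\Pi(T)$. The last two columns record a prime $r$ for use in Lemma~\ref{index}.}\label{t:LPS}
\end{table}

\begin{lemma}\label{index}
Let $M$ be a proper subgroup of $T$.
\begin{enumerate}
\item[(i)] If $\Pi(M)\ne\Pi(T)$, then there is a prime $r$ with $|M|_r=1$ and $|T|_r>(4f)_r$. Unless $T\cong\PSL_2(7)$, we may replace $4f$ by $8f$.
\item[(ii)] If $(T,M)$ is in Table~\ref{t:LPS} but not in row $4$ or $5$, then there is an odd prime $r$ with $|T|_r\ge|M|_r^2$ and $|T|_r>f_r^2$. If $p$ is odd, we may take $r=p$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Every odd $r\in\Pi(T)$ satisfies $|T|_r>f_r$. This is clear for $r=p$. For $r\ne p$ apply Lemma~\ref{numbers}(ii) to a factor $q^i\pm1$ in the order formula for $T$. (If $r$ divides the denominator of that formula, then $T=\PSL_m^\epsilon(q)$ with $m\ge3$, and we use the divisor $q^2-1$ of $|T|$.) So we may assume that $\Pi(M)=\Pi(T)\setminus\{2\}$, and we take $r=2$.

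Suppose that $T\cong\PSL_2(t)$. By Dickson's theorem \cite[II.8.27]{Huppert}, a subgroup of odd order either lies in a Borel subgroup or has order dividing $t+1$. As $|M|$ involves every odd prime in $\Pi(T)$, it follows that $t+1$ is a power of $2$. So $t$ is prime, $f=1$, and $|T|_2=t+1\ge8$, with equality only for $t=7$. For all other $T$ the order formula gives $|T|_2\ge2(q^2-1)_2\ge16f_2$ if $q$ is odd, and $|T|_2\ge q^4>8f$ if $q$ is even.

(ii) We may regard $\Omega_6^-(2)$ as $\PSp_4(3)$, since this does not change $f$. In row 1 and rows 6--11 we have $f\le2$, and $r$ is shown in the table. In row 2 with $q$ odd, $|T|_p=q^4$ and $|M|_p=q^2$. In the remaining cases $T=\Sp_{2m}(q)$ with $m$ and $q$ even, and $q^m-1$ divides $|T:M|$. Take $r$ from Lemma~\ref{numbers}(iii) with $e=mf$, or $r=7$ if $mf=6$. Then $f_r=1$ and $|T|_r=(q^m-1)_r(q^{2m}-1)_r=(q^m-1)_r^2>1$.
\end{proof}

\begin{corollary}\label{cube}
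Let $M\le T$, and suppose that $|T:M|^3$ divides $c|T|$, where one of the following holds:
\begin{enumerate}
\item[(i)] $T=\PSp_{2m}(q)'$ and $c=2f$;
\item[(ii)] $T=\PSL^\epsilon_m(q)$ with $q$ odd, and $c=2f(q-\epsilon)\gcd(m,q-\epsilon)$;
\item[(iii)] $T=\Omega^-_{2m}(2)$ and $c=2^{2m+1}$.
\end{enumerate}
Then $M=T$.
\end{corollary}

\begin{proof}
Suppose that $M<T$, and take $r$ from Lemma~\ref{index}. If $\Pi(M)=\Pi(T)$, then $c_r=f_r$ and $|T:M|_r^3\ge|T|_r^{3/2}>f_r|T|_r$, a contradiction. Otherwise $|T:M|_r=|T|_r$, so $c_r\ge|T|_r^2>(4f|T|)_r$. However, the order formulae show that $c$ divides $4f|T|$ unless $T=\Omega_4^-(2)$ in (iii). In that case $|T|_2=4$, so $r$ is odd and $c_r=1$, again a contradiction.
\end{proof}

\section{$3$-arc-transitivity of symplectic groups}\label{s:main}

\begin{hypothesis}\label{symp}
Hypothesis~\ref{hyp} holds with $L=\PSp_{2n}(q)$, where $n\ge2$ and $(n,q)\ne(2,2)$, and $V$ is the natural symplectic space. By Lemma~\ref{basic}(ii) we may, and do, choose $g\in L$. We also write $g$ for a preimage in $\Sp(V)$.
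\end{hypothesis}

We assume this hypothesis throughout the section. The index $|G:L|$ divides $2f$, and it divides $\gcd(2,q-1)f$ if $G\le\PGammaSp_{2n}(q)$. The possibilities for $H$ are given by Aschbacher's theorem \cite{asch}, with the structures and conditions in \cite[Table 3.5.C and Chapter 4]{KL} and, for small dimensions, \cite[Chapter 8]{BHR}.

\begin{proposition}\label{asch}
If $G\le\PGammaSp_{2n}(q)$, then $H$ lies in one of the classes $\mathcal C_1,\dots,\mathcal C_9$ of Table~\ref{t:max}. Otherwise $n=2$, $q$ is even, and either $L_v=\Sz(q)$ or $H$ lies in one of $\mathcal C_5,\mathcal A_1,\mathcal A_2,\mathcal A_3$.
\end{proposition}

\begin{table}[ht]
\centering\small
\begin{tabular}{lll}
\hline
Class&$L_v$&Conditions used\\
\hline
$\mathcal C_1$&stabiliser of a subspace $W\ne0$&$W$ totally isotropic, or\\
&&$W$ non-degenerate and $\dim W<n$\\
$\mathcal C_2$&$(\Sp_{2m}(q)\wr\Sy_k)/\{\pm1\}$&$n=mk$, $k\ge2$, $(m,q)\ne(1,2)$\\
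$\mathcal C_2$, $\mathcal C_3$&$(\GL^\epsilon_n(q).2)/\{\pm1\}$&$q$ odd, $(n,q)\ne(2,3)$\\
$\mathcal C_3$&$\PSp_{2m}(q^b).b$&$n=mb$, $b$ prime\\
$\mathcal C_4$&of type $\Sp_{2a}(q)\otimes\Or^\epsilon_m(q)$&$n=am$, $q$ odd, $m\ge3$,\\
&&$(m,q)\ne(3,3)$, $(a,m,\epsilon)\ne(1,4,+)$\\
$\mathcal C_5$&$\PSp_{2n}(q_0)$ or $\PGSp_{2n}(q_0)$&$q=q_0^b$, $b$ prime\\
$\mathcal C_6$&$2^{2m}.\Omega^-_{2m}(2)$ or $2^{2m}.\Or^-_{2m}(2)$&$2n=2^m$, $H\le2^{2m}.\Or^-_{2m}(2)$\\
$\mathcal C_7$&$\PSp_{2m}(q)^k.2^{k-1}.\Sy_k$&$2n=(2m)^k$, $k\ge3$, $qk$ odd, $(m,q)\ne(1,3)$\\
$\mathcal C_8$&$\Or^\pm_{2n}(q)$&$q$ even, $H$ almost simple unless $L_v=\Or_4^+(q)$\\
$\mathcal C_9$&almost simple&$H$ almost simple\\
$\mathcal A_1$&Borel subgroup\\
$\mathcal A_2$&$\Cy_{q\pm1}^2{:}\D_8$\\
$\mathcal A_3$&$\Cy_{q^2+1}{:}\Cy_4$\\
\hline
\end{tabular}
\medskip
\caption{The possible vertex stabilisers.}\label{t:max}
\end{table}

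\subsection{$\mathcal C_1$-subgroups}
The totally isotropic case is standard. The argument for non-degenerate subspaces is in the spirit of \cite[Lemma 4.2]{linear}.

\begin{proposition}\label{p:c1}
$H$ is not a $\mathcal C_1$-subgroup.
\end{proposition}

\begin{proof}
Suppose that it is. The vertices $u,v,w$ then correspond to subspaces $W_u,W_v,W_w$ in one $L$-orbit.

Suppose first that these are totally isotropic, and let $I=W_u\cap W_v$. Choose bases $(x_i)$ and $(y_i)$ of complements to $I$ in $W_u$ and $W_v$ such that the matrix of inner products $(x_i,y_j)$ is diagonal. The linear map which fixes $I$ pointwise and sends $x_i\mapsto y_i$ and $y_i\mapsto-x_i$ is an isometry of $W_u+W_v$. By Witt's lemma it extends to $V$. So an element of $L$ interchanges $u$ and $v$, contradicting antisymmetry.

Now suppose that they are non-degenerate of dimension less than $n$. Put
\[
U=(W_u+W_v)\cap W_v^\perp\quad\text{and}\quad U'=(W_v+W_w)\cap W_v^\perp .
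\]
Then $A$ fixes $U$ and $B$ fixes $U'$. The isometry $g$ maps $W_u+W_v=W_v\perp U$ onto $W_v+W_w=W_v\perp U'$, so the alternating spaces $U$ and $U'$ have the same dimension and rank. By Witt's lemma they lie in one orbit of $\Sp(W_v^\perp)$, so $H$ fixes $U$ by Lemma~\ref{fusion}(i). This is impossible, since $\Sp(W_v^\perp)$ is irreducible on $W_v^\perp$ and $0<\dim U\le\dim W_u<\dim W_v^\perp$.
\end{proof}

\subsection{$\mathcal C_2$-, $\mathcal C_3$- and $\mathcal C_7$-subgroups}
One lemma covers most of these groups. The idea of projecting to a single factor and then applying Scott's lemma comes from \cite{CGP,linear}.

\begin{lemma}\label{wreath}
Let $T=\PSp_{2m}(p^e)'$ be non-abelian simple, and let $k\ge1$. Then $H$ has no perfect normal subgroup $N$ with all of the following properties:
\begin{enumerate}
\item[(a)] $N/Z(N)\cong T^k$;
\item[(b)] $H$ induces $\Sy_k$ on the $k$ factors, with kernel $K$ say, and $K/N$ is soluble;
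\item[(c)] $|H|$ divides $(2|T|)^k\,k!\,e$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that $N$ exists. By Lemma~\ref{fusion}(iii), reversing the arcs if necessary, we may assume that $A$ is transitive on the factors. The image $D$ of $A\cap N$ in $T^k$ has index dividing $d$, and its $k$ projections have the same order. If $M$ is one of them, then $|T:M|^k$ divides $d$. By (c) and Lemma~\ref{numbers}(i), for every prime $r$,
\[
|T:M|_r^{3k}\le d_r^3\le|H|_r<r^k(2e|T|)_r^k .
\]
Hence $|T:M|^3$ divides $2e|T|$, and $M=T$ by Corollary~\ref{cube}(i).

By Scott's lemma \cite[Theorem 4.16]{PS}, the subdirect subgroup $D$ is a direct product of $\ell$ full diagonal subgroups whose supports partition the set of factors. This partition is $A$-invariant, so $\ell$ divides $k$. The odd part of $|T|$ exceeds $e^2$, being at least $p^e$ for odd $p$ and at least $4^e-1$ for $p=2$. So $|T|_r\ge re_r^2$ for some odd prime $r$. If $\ell<k$, then $d_r\ge|T|_r^{k/2}$ and
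\[
d_r^3\ge|T|_r^k\,(re_r^2)^{k/2}>|T|_r^k\,(k!)_r\,e_r\ge|H|_r,
\]
which is impossible. Thus $D=T^k$, and $N\le A$ because $N$ is perfect.

Now $N/Z(N)$ is a chief factor of $A$, so $N^g/Z(N^g)$ is a chief factor of $B$. The normal subgroup $K\cap N^g$ of $B$ is not contained in $Z(N^g)$, since $|T|^k$ does not divide $k!$. Hence $(K\cap N^g)Z(N^g)=N^g$. As $N^g$ is perfect, $N^g\le K^{(\infty)}=N$, contrary to Lemma~\ref{fusion}(ii).
\end{proof}

\begin{lemma}\label{sp23}
$H$ is not of type $\Sp_2(3)\wr\Sy_n$.
\end{lemma}

\begin{proof}
Suppose that it is, and let $V=V_1\perp\dots\perp V_n$ be the decomposition it preserves. As before we may assume that $A$ is transitive on the summands. Since $d^3$ divides $24^nn!$, Lemma~\ref{numbers}(i) gives $d_3<3^{n/2}$ and $d_2<4^n$. Let $Q=Q_1\times\dots\times Q_n$ be the normal Sylow $2$-subgroup of the base group $\Sp_2(3)^n$; each $Q_i$ is quaternion of order $8$. Let $K$ be the stabiliser of $u$ in the base group. Its index divides $d$, so $|K|_3>3^{n/2}$ and $K\cap Q\nleqslant Z(Q)$.

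Let $K_i$ be the kernel of the action of $K$ on $Q_i/Z(Q_i)$. Then $|K:K_i|$ divides $3$, the intersection of the $K_i$ is a $2$-group, and $A$ permutes the $K_i$ transitively. If two of them were equal, there would be at most $n/2$ distinct ones, giving $|K|_3\le3^{n/2}$. So they are distinct, and in particular proper. The groups $Q_i/Z(Q_i)$ are therefore pairwise non-isomorphic irreducible $\mathbb F_2K$-modules, and so $A$ is irreducible on $Q/Z(Q)$. Hence $(K\cap Q)Z(Q)=Q$. As $Z(Q)$ is the Frattini subgroup of $Q$, we have $Q\le K$, and so $Q^g\le\Sp_2(3)\wr\Sy_n$.

Let $x$ be an element of order $4$ in one of $Q_1,\dots,Q_n$, and let $y=x^g$. Then $y-1$ has rank $2$. Suppose that $V_iy=V_j$ with $i\ne j$. Then $y-1$ is injective on $V_i$, so $V=V_i\oplus\ker(y-1)$. Thus for each $z\in V_i$ there is $t\in V_i$ with $zy^2-zy=ty-t$. Comparing components in $V_j$ gives $t=-z$, whence $zy^2=z$. So $y^2=1$, which is false. Therefore $y$ lies in the base group, and hence in $Q$. The elements $x$ generate $Q$, so $Q^g=Q$. This contradicts Lemma~\ref{fusion}(ii) for $Q/\{\pm1\}$.
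\end{proof}

\begin{proposition}\label{p:c237}
$H$ is not a $\mathcal C_2$-, $\mathcal C_3$- or $\mathcal C_7$-subgroup.
\end{proposition}

\begin{proof}
Suppose that $H$ has type $\GL^\epsilon_n(q)$. Then $N=H^{(\infty)}$ is quasisimple with $T=N/Z(N)=\PSL^\epsilon_n(q)$, and $|H|$ divides $2f(q-\epsilon)\gcd(n,q-\epsilon)|T|$. The image of $A\cap N$ in $T$ has index dividing $d$, so it equals $T$ by Corollary~\ref{cube}(ii). Thus $N\le A$, contrary to Lemma~\ref{fusion}(ii).

The type $\Sp_2(3)\wr\Sy_n$ is excluded by Lemma~\ref{sp23}, and all the other types by Lemma~\ref{wreath}. In $\mathcal C_2$ and $\mathcal C_7$ we take $N$ to be the image of $(\Sp_{2m}(q)')^k$, with $e=f$. In $\mathcal C_3$ we take $N=\PSp_{2m}(q^b)$, with $k=1$ and $e=bf$.
\end{proof}

\subsection{$\mathcal C_4$-subgroups}
Here $q$ is odd and $V=U_1\otimes U_2$, where $U_1$ is symplectic of dimension $2a$ and $U_2$ is orthogonal of dimension $m$. The groups $T_1=\PSp(U_1)$ and $T_2=\POmega(U_2)$ are normal in $H$, and $H/(T_1\times T_2)$ is soluble. The group $H$ acts on the subspaces of each $U_i$, preserving perpendicularity. Its order divides $f|\PGSp(U_1)||\PGO(U_2)|$, where $\PGSp$ and $\PGO$ denote the projective similarity groups. We work with the larger factor: put
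\[
(T,U,T_0,U_0)=\begin{cases}(T_1,U_1,T_2,U_2)&\text{if }m\le2a+1,\\(T_2,U_2,T_1,U_1)&\text{if }m\ge2a+2.\end{cases}
\]
By the conditions in Table~\ref{t:max}, the group $T$ is simple. We have $|\PGSp(U_1)|=2|T_1|=|\mathrm{SO}_{2a+1}(q)|$, and $|\PGO(U_2)|$ divides $8|T_2|$. By the order formulae, $|\PGO(U_2)|$ divides $2|T_1|$ in the first case, and $2|T_1|$ divides $|T_2|$ in the second. Hence
\begin{equation}\label{e:c4}
|H|\text{ divides }4f|T|^2\text{ if }T=T_1,\qquad|H|\text{ divides }8f|T|^2\text{ if }T=T_2.
\end{equation}

\begin{proposition}\label{p:c4}
$H$ is not a $\mathcal C_4$-subgroup.
\end{proposition}

\begin{proof}
Suppose that it is. Let $X=(A\cap T)^{(\infty)}$ and $Y=(B\cap T)^{(\infty)}$, so that $X\trianglelefteq A$ and $Y\trianglelefteq B$. Let $\widehat X$ and $\widehat Y$ be the perfect subgroups of $\Sp(U)$ or $\Omega(U)$ which project onto $X$ and $Y$. As a module for either group, $V$ is a sum of $\dim U_0$ copies of $U$.

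\medskip\noindent
\emph{Claim 1. The group $X$ is simple, and it is of one of the following kinds. The same is true of $Y$.}
\begin{enumerate}
\item[(a)] $\widehat X$ is absolutely irreducible on $U$.
\item[(b)] $U$ is symplectic of dimension $4$, and $\widehat X$ is a field extension subgroup $\Sp_2(q^2)$.
\item[(c)] $U$ is orthogonal of dimension at least $5$, and $\widehat X=\Omega(x^\perp)$ for a non-singular vector $x$.
\end{enumerate}

If $A\cap T=T$, then (a) holds. So let $M=A\cap T$ be proper in $T$, and recall that $|T:M|^3$ divides $|H|$. By \eqref{e:c4} and Lemma~\ref{index}(i) we have $\Pi(M)=\Pi(T)$; note that $T\cong\PSL_2(7)$ only if $T=T_1$. So $(T,M)$ is in one of rows 1, 2 and 4--8 of Table~\ref{t:LPS}. In rows 6 and 7 we have $|T:M|_p^3=p^9$ and $|H|_p\le p^8$. In row 8 we have $T=\POmega_6^-(3)$ and $a\le2$, so $|T:M|_3^3=3^{12}$ and $|H|_3\le3^{10}$. These rows are therefore impossible.

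In row 1 the group $\widehat X$ is $\SL_2(5)<\Sp_2(9)$ or $\Alt_5<\Omega_4^-(3)$, and (a) holds. Row 2 gives (b) if $T=T_1$, and (c) if $T=T_2=\Omega_5(q)$. Rows 4 and 5 give (c), except for the images of $\Omega_7(q)$ under triality, which act through the spin representation and satisfy (a). The same argument applies to $B$, and Claim 1 is proved.

\medskip\noindent
\emph{Claim 2. $X^g=Y$.}

\smallskip
Otherwise $X^g$ and $Y$ are distinct simple normal subgroups of $B$, so they commute. In each of (a)--(c) the algebra $\End_{\widehat Y}(U)$ is commutative. As $\widehat Y$ is perfect, it follows that $C_T(Y)$ is abelian. The perfect group $X^g$ lies in $T\times T_0$, and hence in $T_0$. So $V$ is a sum of $\dim U$ copies of $U_0$ as a module for $\widehat X^g$. Every $\widehat X$-composition factor of $V$ therefore has multiplicity divisible by $\dim U$. By Claim 1 some composition factor occurs exactly once in $U$, and so exactly $\dim U_0$ times in $V$. Thus $\dim U$ divides $\dim U_0$. By the choice of $T$ this forces $m=2a\ge4$ and $T=T_1$. Then $|X|\le|T_0|<|T|$, so $X$ comes from row 2 and $m=4$. Now $\widehat X^g\cong\Sp_2(q^2)$ is a subgroup of $\Omega_4^\pm(q)$, a group of smaller order. This contradiction proves Claim 2.

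\medskip
Thus $\widehat X^g=\widehat Y$. The three kinds are distinguished by the dimensions of their composition factors on $V$ over an algebraic closure, so $X$ and $Y$ are of the same kind.

In case (a), both $\widehat X$ and $\widehat Y$ span the subalgebra $\End(U)$ of $\End(V)$, which is therefore normalised by $g$. By the Skolem--Noether theorem $g=g_1\otimes g_2$ with $g_i\in\GL(U_i)$. So $g$ fixes $v$, a contradiction.

In case (b), the groups $X$ and $Y$ are conjugate in $T$ by \cite[Proposition 4.3.10]{KL}, contrary to Lemma~\ref{fusion}(ii).

In case (c), write $\widehat X=\Omega(x^\perp)$ and $\widehat Y=\Omega(y^\perp)$. Then $A$ fixes $\langle x\rangle$ and $B$ fixes $\langle y\rangle$. By Lemma~\ref{fusion}(i), either all or none of the $H$-images of $\langle x\rangle$ lie in $y^\perp$. They do not all lie there, since $\Omega(U)$ is irreducible. But some do, since $y^\perp$ contains a vector with the same norm as $x$, and $\Omega(U)$ is transitive on such vectors. This is the final contradiction.
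\end{proof}

\subsection{$\mathcal C_5$-subgroups and Suzuki subgroups}
Here $H$ need not be almost simple, so we apply Proposition~\ref{GLX} to $L$.

\begin{proposition}\label{p:c5}
$H$ is not a $\mathcal C_5$-subgroup, and $L_v\ne\Sz(q)$.
\end{proposition}

\begin{proof}
Otherwise $L_v$ is almost simple with socle $\PSp_{2n}(q_0)'$ or $\Sz(q)$. By Lemma~\ref{basic}(ii) and Proposition~\ref{GLX}, we have $L_v=\Sp_4(q_0)$ with $q_0$ even, and $X=\Soc(L_{uv})$ is a normal subgroup of $A$ isomorphic to $\Sp_2(q_0^2)$. Both $X$ and $X^g$ lie in $\Soc(L_v)$ and involve all of its primes. By Proposition~\ref{LPS}, each is either a field extension subgroup $\Sp_2(q_0^2)$ or an orthogonal subgroup $\Omega_4^-(q_0)$; when $q_0=2$ these are the two classes of subgroups $\Alt_5$ in $\Alt_6$. Each kind forms a single conjugacy class in $L_v$ \cite[Propositions 4.3.10 and 4.8.6]{KL}. The second kind is absolutely irreducible on $V$ and the first is not. Since $g\in\Sp(V)$, the groups $X$ and $X^g$ are of the same kind, contrary to Lemma~\ref{fusion}(ii).
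\end{proof}

\subsection{$\mathcal C_6$-subgroups}

\begin{proposition}\label{p:c6}
$H$ is not a $\mathcal C_6$-subgroup.
\end{proposition}

\begin{proof}
Otherwise $N=H^{(\infty)}=E.T$ has index at most $2$ in $H$, where $T=\Omega^-_{2m}(2)$ acts irreducibly on $E=2^{2m}$. By Corollary~\ref{cube}(iii), no proper subgroup of $T$ has index dividing $d$. So $A\cap N$ maps onto $T$. Since $N\nleqslant A$ by Lemma~\ref{fusion}(ii), irreducibility gives $A\cap E=1$, and so $A\cap N\cong T$. The index of $A\cap B\cap N$ in $A\cap N$ divides $|A:A\cap B|=d$, and therefore $A\cap N\le B$. Hence $d\le|A:A\cap N|\le2$, contrary to Lemma~\ref{basic}(iii).
\end{proof}

\subsection{$\mathcal C_8$- and $\mathcal C_9$-subgroups}

\begin{proposition}\label{p:c89}
$H$ is not a $\mathcal C_8$- or $\mathcal C_9$-subgroup.
\end{proposition}

\begin{proof}
By Proposition~\ref{GLX}, the group $H$ is not almost simple. This leaves $L_v=\Or_4^+(q)\cong\Sp_2(q)\wr\Sy_2$ with $q\ge4$ even, which is excluded by Lemma~\ref{wreath} with $k=2$ and $e=f$.
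\end{proof}

\subsection{$\mathcal A_1$-, $\mathcal A_2$- and $\mathcal A_3$-subgroups}
Here $n=2$, $q\ge4$ is even and $G\nleqslant\PGammaSp_4(q)$. That the orbitals for $\mathcal A_1$ are self-paired was shown in \cite{CGP}. The argument for the other two classes is essentially that of \cite[Lemmas 2.13 and 2.14]{ex1}.

\begin{proposition}\label{p:nov}
$H$ is not an $\mathcal A_1$-, $\mathcal A_2$- or $\mathcal A_3$-subgroup.
\end{proposition}

\begin{proof}
Suppose that $L_v$ is a Borel subgroup. By the Bruhat decomposition, the $L$-orbits on ordered pairs of vertices correspond to the elements of the Weyl group $\langle s_1,s_2\rangle\cong\D_8$, and reversing a pair corresponds to inversion. An element of $G\setminus\PGammaSp_4(q)$ acts by interchanging the simple reflections $s_1$ and $s_2$. The only elements which differ from their inverses are $s_1s_2$ and $s_2s_1$, and these are interchanged. So $(u,v)$ and $(v,u)$ lie in one $G$-orbit, contradicting antisymmetry.

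In the other cases $L_v$ has a normal subgroup $R=\Cy_t^j$ of $2$-power index, where $j\le2$ and $t\in\{q-1,q+1,q^2+1\}$. Let $r$ be a prime dividing $t$, and let $N\cong\Cy_r^j$ be the subgroup generated by all elements of order $r$ in $L_v$. By Lemma~\ref{numbers}(ii), $d_r^3\le|H|_r\le t_r^2f_r<t_r^3$. So $|R:A\cap R|_r<t_r$, and the Sylow $r$-subgroup of $A\cap R$ must have rank $j$. Hence $N\le A$. Then $N^g\le L_v$, so $N^g=N$, contrary to Lemma~\ref{fusion}(ii).
\end{proof}

\section{Proof of Theorem \ref{main}}\label{s:proof}

Suppose that $s\ge3$. Every $3$-arc extends to an $s$-arc, so Hypothesis~\ref{hyp} holds. If $(n,q)=(2,2)$, then $d^3$ divides $|\Aut(\Alt_6)|=2^5\cdot3^2\cdot5$, so $d\le2$, contrary to Lemma~\ref{basic}(iii). Thus Hypothesis~\ref{symp} holds, and $H$ is one of the groups in Proposition~\ref{asch}. These are all excluded by Propositions \ref{p:c1} and \ref{p:c237}--\ref{p:nov}. Hence $s\le2$. \qed

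\begin{thebibliography}{99}

\bibitem{asch} M. Aschbacher, On the maximal subgroups of the finite classical groups, \emph{Invent. Math.} 76 (1984), 469--514.

\bibitem{BHR} J. N. Bray, D. F. Holt and C. M. Roney-Dougal, \emph{The maximal subgroups of the low-dimensional finite classical groups}, Cambridge University Press, 2013.

\bibitem{BC} T. C. Burness and E. Covato, On the prime graph of simple groups, arXiv:1407.8128.

\bibitem{alt2} J. Chen, L. Chen, M. Giudici, J. J. Li, C. E. Praeger and B. Xia, Bounding $s$ for vertex-primitive $s$-arc-transitive digraphs of alternating and symmetric groups, arXiv:2111.06579.

\bibitem{ree} L. Chen, M. Giudici and C. E. Praeger, Vertex-primitive $s$-arc-transitive digraphs admitting a Suzuki or Ree group, arXiv:2109.10508.

\bibitem{CGP} L. Chen, M. Giudici and C. E. Praeger, Vertex-primitive $s$-arc-transitive digraphs of symplectic groups, \emph{J. Algebra} 667 (2025), 425--479; arXiv:2408.12074.

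\bibitem{ex2} L. Chen and F.-G. Yin, Exceptional groups and the $s$-arc-transitivity of vertex-primitive digraphs, II, arXiv:2607.14603.

\bibitem{infinite} M. Giudici, C. H. Li and B. Xia, An infinite family of vertex-primitive $2$-arc-transitive digraphs, \emph{J. Combin. Theory Ser. B} 127 (2017), 1--13.

\bibitem{linear} M. Giudici, C. H. Li and B. Xia, Vertex-primitive $s$-arc-transitive digraphs of linear groups, \emph{J. Pure Appl. Algebra} 223 (2019), 5455--5483.

\bibitem{quasi} M. Giudici and B. Xia, Vertex-quasiprimitive $2$-arc-transitive digraphs, \emph{Ars Math. Contemp.} 14 (2018), 67--82.

\bibitem{Huppert} B. Huppert, \emph{Endliche Gruppen I}, Springer, 1967.

\bibitem{KL} P. B. Kleidman and M. W. Liebeck, \emph{The subgroup structure of the finite classical groups}, Cambridge University Press, 1990.

\bibitem{LPS} M. W. Liebeck, C. E. Praeger and J. Saxl, Transitive subgroups of primitive permutation groups, \emph{J. Algebra} 234 (2000), 291--361.

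\bibitem{alt1} J. Pan, C. Wu and F. Yin, Vertex-primitive $s$-arc-transitive digraphs of alternating and symmetric groups, arXiv:1810.08909.

\bibitem{Praeger} C. E. Praeger, Highly arc transitive digraphs, \emph{European J. Combin.} 10 (1989), 281--292.

\bibitem{PS} C. E. Praeger and C. Schneider, \emph{Permutation groups and cartesian decompositions}, Cambridge University Press, 2018.

\bibitem{ex1} F.-G. Yin and L. Chen, Exceptional groups and the $s$-arc-transitivity of vertex-primitive digraphs, I, arXiv:2502.11670.

\bibitem{Zs} K. Zsigmondy, Zur Theorie der Potenzreste, \emph{Monatsh. Math. Phys.} 3 (1892), 265--284.

\end{thebibliography}
\end{document}
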